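\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{construction}[theo]{Construction}
\newtheorem{descrip}[theo]{Description}

\newcommand{\RedOrb}{(\mathbf{RedOrb})}
\newcommand{\Orb}{(\mathbf{Orb})}
\newcommand{\OrbEff}{(\mathbf{Orb}^{\mathbf{eff}})}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\Ho}{\operatorname{Ho}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\X}{\mathfrak{X}}
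\newcommand{\Y}{\mathfrak{Y}}
\newcommand{\Zs}{\mathfrak{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\te}{\widetilde{e}}

\begin{document}

\title[A bicategory of non-reduced orbifolds]{A bicategory of non-reduced orbifolds built from reduced atlases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tommasini described reduced orbifolds by a bicategory $\RedOrb$ whose objects are classical atlases, and asked for a similar description in the non-reduced case. We show that the classical non-reduced atlases cannot serve this purpose, since many of them come from no proper \'etale groupoid. On the quotient of an $n$-torus by $\pm1$ there is a classical orbifold for each Boolean function of $n$ variables, and it comes from a groupoid exactly when the function has degree at most $2$. We then show that no new kind of atlas is needed: the $2$-category of compact connected orbifolds is the idempotent completion of the corresponding part of $\RedOrb$. The same holds for connected orbifolds with isotropy groups of bounded order, and it remains true after passing to isomorphism classes of morphisms. Thus a non-reduced orbifold amounts to a reduced atlas together with a self-map isomorphic to its own square.
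\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An orbifold is \emph{reduced} if its local groups act effectively on its charts. Non-reduced orbifolds are hard to avoid, because twisted sectors and singular strata of reduced orbifolds are usually non-reduced. Two definitions of them are in use:
\begin{enumerate}[(1)]
 \item by atlases of charts with possibly non-effective group actions, as in \cite{Sa,Ka,CR};
 \item by proper \'etale groupoids, or equivalently by the stacks that they present \cite{Pr,HM}.
\end{enumerate}
In the reduced case the two have the same objects \cite{MP}. Tommasini \cite{T}, building on \cite{Po,Pr}, extended this comparison to morphisms and $2$-morphisms. He constructed a bicategory $\RedOrb$ out of reduced atlases, local lifts and changes of charts, and proved it equivalent to the $2$-category $\OrbEff$ of reduced orbifold stacks. The introduction of \cite{T} ends with the problem of finding an analogous description of the $2$-category $\Orb$ of all orbifolds. We give a negative and a positive answer, as follows.

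\begin{itemize}
 \item We first compare (1) and (2) on objects. It is known that an atlas forgets part of the structure of a groupoid. We find that, in addition, an atlas need not come from any groupoid. For charts whose kernels have order $2$ we give the complete obstruction (Proposition~\ref{prop-obs}), and we evaluate it in examples.

 \medskip\noindent\textbf{Theorem A} (Theorems~\ref{theo-kummer} and~\ref{theo-fano}). \emph{Each function $f:\FF_2^n\to\FF_2$ determines a compact classical orbifold $Q_f$ with underlying space $(\RR^n/\ZZ^n)/\pm1$. It comes from a proper \'etale groupoid if and only if $f$ is a polynomial of degree at most $2$. There is also a classical complex orbifold that comes from no such groupoid and whose reduction is a simply connected projective threefold.}\medskip

 All these examples have atlases whose embeddings are prescribed and closed under composition (Definition~\ref{def-strict}). So that stronger form of (1) does not repair the defect.

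 \item We then form a bicategory $\Kar\RedOrb$ whose objects are reduced atlases with an idempotent self-map (Construction~\ref{cons-kar}). It is defined entirely in terms of $\RedOrb$. We prove that the fixed points of an idempotent form an orbifold, which is in general non-reduced (Proposition~\ref{prop-fix}). This leads to the main result.

 \medskip\noindent\textbf{Theorem B} (Theorem~\ref{theo-main}). \emph{Let $\RedOrb_b$ and $\Orb_b$ be the full sub-bicategories of connected objects with isotropy groups of bounded order. Taking fixed points is an equivalence of bicategories}
 \[\Kar\RedOrb_b\longrightarrow\Orb_b.\]
 \emph{The same holds for compact connected objects.}\medskip

 \item An idempotent in a bicategory includes a $2$-morphism $e\circ e\Rightarrow e$ subject to a coherence condition. We prove that for orbifolds this condition can always be met (Proposition~\ref{prop-coh}). Write $\Ho$ for the category obtained by identifying isomorphic morphisms.

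 \medskip\noindent\textbf{Theorem C} (Theorem~\ref{theo-ho}). \emph{Every idempotent of $\Ho\Orb$ splits, and $\Ho\Orb_b$ is the idempotent completion of the ordinary category $\Ho\RedOrb_b$. The same holds for compact connected objects.}\medskip
\end{itemize}

Consequently, every invariant of reduced orbifolds that is functorial on $\Ho\RedOrb_b$ and takes values, say, in groups or rings has a unique extension to $\Ho\Orb_b$ (Corollary~\ref{cor-ext}).

The closest earlier work is the following.
\begin{enumerate}[(a)]
 \item Henriques and Metzler \cite{HM} pointed out that definition (1) is unsatisfactory in the non-reduced case and related the difference to gerbes. Hinich and Vaintrob \cite{HV}, and Pronk, Scull and Tommasini \cite{PST}, proposed enriched atlases that carry extra gluing data. Theorem~A shows that such data impose an existence condition, and are more than a choice. Theorem~B takes a different route and changes nothing in the notion of a reduced atlas.
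 \item Pardon \cite{Pa} proved that orbifolds with bounded isotropy have faithful vector bundles. This is the one deep input of Theorem~B, and we use it for essential surjectivity.
 \item Lawvere \cite{La} observed that smooth manifolds form the idempotent completion of the open subsets of Euclidean spaces. This is the model for Theorem~B. The completion of a bicategory that we use is a standard construction; see \cite[\S~4.4.5]{Lu} and \cite{GJ} for general versions.
 \item Freyd and Heller \cite{FH} showed that idempotents up to homotopy need not split, and that the failure is governed by Thompson's group. Proposition~\ref{prop-coh} is a version, for stacks with finite isotropy, of the positive part of their analysis.
\end{enumerate}

Our answer falls short of the full problem in one respect. Without a bound on isotropy we prove that the connected part of $\Kar\RedOrb$ is equivalent to the $2$-category of connected orbifolds admitting a faithful vector bundle. We do not prove that every connected non-compact orbifold admits one. We also work only in the smooth category. The holomorphic analogue of Pardon's theorem includes Grothendieck's question on analytic Brauer groups (see \cite{EHKV,Ho}), which we do not address.

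\section{Non-reduced orbifold atlases}

Manifolds are Hausdorff and second countable. By an \emph{orbifold} we mean a stack on smooth manifolds that is presented by a proper \'etale Lie groupoid. We write $|\X|$ for the underlying space of an orbifold $\X$. Objects defined by charts will be called \emph{classical orbifolds}. We recall their definition from \cite{CR} and \cite[\S~1.1]{HM}.

\begin{defin}\label{def-classical}
Let $X$ be a paracompact, second countable Hausdorff space.
\begin{itemize}
 \item A \emph{chart} $(\tU,H,\pi)$ consists of a connected open set $\tU\subseteq\RR^n$, a finite group $H$ acting smoothly on $\tU$, and an invariant map $\pi:\tU\to X$ that identifies $\tU/H$ with an open subset of $X$. The \emph{kernel} of the chart is the kernel of the action.
 \item An \emph{embedding} $(\lambda,\ell):(\tU,H,\pi)\to(\tU',H',\pi')$ consists of an injective homomorphism $\ell:H\to H'$ that maps kernel onto kernel, and an $\ell$-equivariant open embedding $\lambda:\tU\to\tU'$ with $\pi'\circ\lambda=\pi$.
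 \item An \emph{atlas} is a family of charts covering $X$ such that, around each point common to two charts, some chart embeds in both.
\end{itemize}
A \emph{classical orbifold} is an atlas up to common refinement.
\end{defin}

Several authors, following \cite{Sa,Ka}, ask for more.

\begin{defin}\label{def-strict}
A \emph{strict atlas} consists of a chart $(\tU,H_U,\pi_U)$ for each member $U$ of a basis of $X$, and of a set $E(U,U')$ of embeddings for each inclusion $U\subseteq U'$. These sets must be closed under composition, and each must be a single orbit for the action $h\cdot(\lambda,\ell)=(h\circ\lambda,\,h\,\ell(-)\,h^{-1})$ of $H_{U'}$.
\end{defin}

An orbifold $\Y$ is locally of the form $[\tU/H]$, and these local models define a classical orbifold $\cl(\Y)$. We say that a classical orbifold \emph{comes from a groupoid} if it is isomorphic to some $\cl(\Y)$.

Dividing each group by its kernel gives the \emph{reduction} of a classical orbifold, and likewise of an orbifold. A reduced classical orbifold comes from a reduced orbifold, unique up to equivalence \cite{MP}, and we identify the two.

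Fix a reduced orbifold $\X$ and let $q:\X\to|\X|$ be the projection. Every point $x$ has arbitrarily small neighbourhoods $[B/G_x]$, with $B$ a ball on which $G_x$ acts linearly. Hence the stalk at $x$ of the sheaf $R^k:=R^kq_*(\ZZ/2)$ is $H^k(G_x,\ZZ/2)$.

\begin{prop}\label{prop-obs}
The classical orbifolds with reduction $\X$ and kernels of order $2$ correspond bijectively to the sections $s\in H^0(|\X|,R^2)$. The one corresponding to $s$ comes from a groupoid if and only if $s$ lies in the image of the edge map
\begin{equation}\label{eq-edge}
H^2(\X,\ZZ/2)\longrightarrow H^0(|\X|,R^2).
\end{equation}
Equivalently, the Leray differentials $d_2s\in H^2(|\X|,R^1)$ and then $d_3s$, which lies in a quotient of $H^3(|\X|,\ZZ/2)$, vanish. This is always the case if $\dim\X\le2$.
\end{prop}

\begin{proof}
A normal subgroup of order $2$ is central and has no non-trivial automorphism. So a chart with kernel of order $2$ is a reduced chart $(\tU,G,\pi)$ together with a central extension $H$ of $G$ by $\ZZ/2$. The class of this extension gives a section of $R^2$ over $\pi(\tU)$.

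An embedding of reduced charts lifts to an embedding of such charts exactly when the first extension is the pullback of the second. Hence the sections given by an atlas glue to a global section, and refinements do not change it.

Conversely, let $s$ be a section. Around each point $x$ take a small linear chart, with the extension of $G_x$ prescribed by $s$. If the chart is small enough, it induces $s$ on its whole image. Suppose that two charts induce the same germ at a point. Then their extensions agree on the isotropy group of that point, so a small linear chart around it embeds in both. It follows that the charts just chosen form an atlas, and that any two atlases inducing $s$ have a common refinement.

The orbifolds with reduction $\X$ and kernels of order $2$ are the $\ZZ/2$-gerbes over $\X$. These are classified by $H^2(\X,\ZZ/2)$; see \cite{Gi,HM}. Over $[B/G_x]$ such a gerbe is $[B/H]$, where $H$ is the extension given by the restriction of its class. So $\cl$ is the map \eqref{eq-edge}, and the Leray spectral sequence describes its image.

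Finally, let $\dim\X\le2$. Then $H^3(|\X|,\ZZ/2)=0$. Also $H^2(|\X|,R^1)=0$, because $R^1$ is supported on the singular set, a closed subpolyhedron of dimension at most $1$.
\end{proof}

\begin{rem}
The known defect of classical atlases is that \eqref{eq-edge} is not injective. For $\X=S^2$ its source is $\ZZ/2$ and its target is zero. In the next section we show that it is far from surjective.
\end{rem}

\section{Atlases that come from no proper \'etale groupoid}

\begin{construction}\label{cons-Q}
Let $\X$ be a reduced orbifold whose singular points are all modelled on the origin of $\RR^n/\pm1$, and let $\Sigma$ be the set of these points. Then $R^2$ is supported on $\Sigma$, with stalks $H^2(\ZZ/2,\ZZ/2)=\FF_2$. So Proposition~\ref{prop-obs} attaches a classical orbifold $Q_f$ to each function $f:\Sigma\to\FF_2$. Its group is $\ZZ/2$ at the regular points, and at $p\in\Sigma$ it is
\[H_p=\ZZ/2\times\ZZ/2\quad\text{if }f(p)=0,\qquad\qquad H_p=\ZZ/4\quad\text{if }f(p)=1.\]
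\end{construction}

\begin{lem}\label{lem-strict}
Every $Q_f$ has a strict atlas.
\end{lem}

\begin{proof}
Choose a Riemannian metric on $\X$. Take as a basis the small metric balls that either avoid $\Sigma$, or are centred at a point of $\Sigma$ and contain no other. Each has a reduced chart which is a ball. Each inclusion between them lifts to an embedding of these charts, unique up to the group of the target.

Give a ball of the first kind the group $\ZZ/2$, acting trivially. Give a ball centred at $p$ the group $H_p$, acting through its quotient $\pm1$. Let $E(U,U')$ consist of all pairs $(\lambda,\ell)$, where $\lambda$ is an embedding of the reduced charts and $\ell$ is the identity or the inclusion of the kernel $\ZZ/2\subset H_p$, as the case requires. These sets are closed under composition. All the groups are abelian, so conjugation fixes $\ell$, and each $E(U,U')$ is a single orbit.
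\end{proof}

Let $\Gamma=\ZZ^n\rtimes\{\pm1\}$ act on $\RR^n$, and put $\X=[\RR^n/\Gamma]$. The elements of $\Gamma$ that are not translations are the involutions $\sigma_v:x\mapsto v-x$, for $v\in\ZZ^n$. The fixed point of $\sigma_v$ is $v/2$. Hence $v\mapsto v/2$ identifies $\FF_2^n$ with $\Sigma$.

\begin{theo}\label{theo-kummer}
For $f:\FF_2^n\to\FF_2$, the classical orbifold $Q_f$ comes from a groupoid if and only if $f$ is a polynomial of degree at most $2$.
\end{theo}

\begin{proof}
Since $\RR^n$ is contractible, $H^2(\X,\ZZ/2)=H^2(\Gamma,\ZZ/2)$. The map \eqref{eq-edge} is given by restriction to the subgroups $\langle\sigma_v\rangle$.

Suppose that $Q_f$ comes from a groupoid. Then there is a central extension of $\Gamma$ by a group $\langle z\rangle$ of order $2$ in which the lifts of $\sigma_v$ have square $z^{f(v)}$. Let $s$ be a lift of $\sigma_0$ and let $t_v$ be a lift of the translation by $v$. Define $a(v),b(v,w)\in\FF_2$ by
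\[s\,t_v\,s^{-1}=z^{a(v)}\,t_v^{-1},\qquad\qquad t_vt_w=z^{b(v,w)}\,t_wt_v.\]
Neither depends on the lifts, and $b$ is biadditive because $z$ is central. Conjugating $t_vt_w$ by $s$ gives
\[a(v+w)=a(v)+a(w)+b(v,w).\]
If $\varepsilon_1,\dots,\varepsilon_n$ is the standard basis and $v\in\{0,1\}^n$, we obtain
\[a(v)=\sum_iv_i\,a(\varepsilon_i)+\sum_{i<j}v_iv_j\,b(\varepsilon_i,\varepsilon_j).\]
Now $t_vs$ is a lift of $\sigma_v$, and $(t_vs)^2=t_v(st_vs^{-1})s^2=z^{a(v)}s^2$. Therefore $f=a+f(0)$ has degree at most $2$.

For the converse, consider the homomorphism $(x_0,\dots,x_n):\Gamma\to\FF_2^{n+1}$ that sends the translation by $v$ to $(0,v)$ and $\sigma_v$ to $(1,v)$. Put $v_0=1$. The class $x_i\cup x_j\in H^2(\Gamma,\ZZ/2)$ restricts on $\langle\sigma_v\rangle$ to $v_iv_j$ times the non-zero class. The functions $v_iv_j$ with $0\le i,j\le n$ span the polynomials of degree at most $2$.
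\end{proof}

So only $2^{1+n(n+1)/2}$ of the $2^{2^n}$ classical orbifolds $Q_f$ come from groupoids. For $n\ge3$, the one with a single point of group $\ZZ/4$ does not. By Proposition~\ref{prop-obs}, dimension $3$ is the least possible for kernels of order $2$. For even $n$ all the charts can be taken holomorphic, and the underlying space is then the Kummer variety of a power of an elliptic curve.

In these examples the obstruction disappears on a double cover. The next example has no covers to pass to.

\begin{theo}\label{theo-fano}
Let $\X$ be the hypersurface $y_1y_2=x_0^4+x_1^4+x_2^4$ in the weighted projective stack $\mathbb{P}(1,1,1,2,2)$. It is a simply connected reduced orbifold with exactly two singular points, both modelled on $\CC^3/\pm1$. If $f$ takes different values at these points, then $Q_f$ comes from no groupoid.
\end{theo}

\begin{proof}
The equation defines a hypersurface in $\CC^5$ with an isolated singularity. Its link $L$ is $2$-connected by \cite[Theorem~5.2]{Mi}. We have $\X=[L/S^1]$, with the circle acting with weights $(1,1,1,2,2)$. The action is free except on the two orbits where $x_0=x_1=x_2=0$. There the stabilizer is $\pm1$, and it acts by $-1$ on the slice with coordinates $x_0,x_1,x_2$.

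The homotopy sequence of the circle bundle $L\to\X$ shows that $\X$ is simply connected. The Gysin sequence shows that $H^2(\X,\ZZ/2)$ is generated by the Euler class. At either singular point this class restricts to the Euler class of the character $\{\pm1\}\subset S^1$, which is non-zero. So the image of \eqref{eq-edge} consists of the constant functions.
\end{proof}

Theorem~A follows. In particular, whatever morphisms one defines between classical atlases, strict or not, there is no equivalence with $\Orb$ that preserves the underlying classical orbifold.

\section{Idempotent morphisms of orbifolds}

All $2$-morphisms below are invertible. We write $\odot$ for vertical composition, and juxtaposition for composition of morphisms and for whiskering. Thus, if $e:\X\to\X$ is a morphism of stacks and $\mu:ee\Rightarrow e$, then $e\mu$ and $\mu e$ are the $2$-morphisms $eee\Rightarrow ee$ with components $e(\mu_x)$ and $\mu_{ex}$. In a bicategory the associators are left implicit.

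\begin{defin}
A \emph{coherent idempotent} on an object $X$ of a bicategory is a morphism $e:X\to X$ with a $2$-morphism $\mu:ee\Rightarrow e$ such that
\begin{equation}\label{eq-coh}
e\mu=\mu e.
\end{equation}
\end{defin}

\begin{prop}\label{prop-coh}
Let $\X$ be an orbifold and let $e:\X\to\X$ be a morphism with $ee\cong e$. Then there is $\mu':ee\Rightarrow e$ such that $(e,\mu')$ is a coherent idempotent.
\end{prop}

\begin{proof}
Choose any $\mu:ee\Rightarrow e$. We correct it in two steps, by setting
\[\nu:=\mu\odot(e\mu)\odot(\mu e)^{-1},\qquad\qquad\mu':=\nu\odot(\nu e)\odot(e\nu)^{-1}.\]
We first prove that
\begin{equation}\label{eq-half}
e\nu e=\nu ee.
\end{equation}
The sheaves of isomorphisms of $\X$ are represented by manifolds, so equality of $2$-morphisms can be checked in the groupoid of points of $\X$. This groupoid has finite automorphism groups.

Let $x$ be a point and put $y=ex$. The objects $y,ey,e^2y$ are isomorphic. Consider the inclusion of finite sets
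\[e^2\big(\Hom(ey,y)\big)\subseteq e\big(\Hom(e^2y,ey)\big).\]
The left side has as many elements as $e^2(\Aut(y))$, and the right side as many as $e(\Aut(y))$. These numbers agree because $e^2\cong e$. So the inclusion is an equality, and there is an arrow $a:ey\to y$ with $e^2(a)=e(\mu_y)$.

Naturality of $\mu$ with respect to $a$ now gives
\[\nu_y=\mu_y\circ e^2(a)\circ\mu_{ey}^{-1}=e(a).\]
Naturality of $\nu$ with respect to $a$ gives $\nu_y\circ e^2(a)=e(a)\circ\nu_{ey}$. Cancelling $\nu_y=e(a)$, we get $\nu_{ey}=e^2(a)=e(\nu_y)$. This is \eqref{eq-half}.

By \eqref{eq-half},
\[\mu'e=(\nu e)\odot(\nu ee)\odot(e\nu e)^{-1}=\nu e.\]
The interchange law gives $(e\nu)\odot(\nu ee)=(\nu e)\odot(ee\nu)$. Using \eqref{eq-half} once more,
\[e\mu'=(e\nu)\odot(e\nu e)\odot(ee\nu)^{-1}=(e\nu)\odot(\nu ee)\odot(ee\nu)^{-1}=\nu e.\]
Hence $e\mu'=\mu'e$.
\end{proof}

\begin{rem}
Properness is needed here. By \cite{FH} there is an endomorphism of Thompson's group $F$ that is idempotent up to conjugation and does not split up to conjugation. It gives a counterexample on the \'etale stack $[\mathrm{pt}/F]$.
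\end{rem}

\section{The fixed stack of an idempotent}

\begin{construction}\label{cons-fix}
Let $(e,\mu)$ be a coherent idempotent on a stack $\X$. We define $\Fix(e,\mu)$ as follows.
\begin{itemize}
 \item An object over a manifold $T$ is a pair $(x,\varphi)$, where $x\in\X(T)$ and $\varphi:ex\to x$ is an arrow over $T$ with $e(\varphi)=\mu_x$.
 \item An arrow $(x,\varphi)\to(x',\varphi')$ is an arrow $a:x\to x'$ with $a\circ\varphi=\varphi'\circ e(a)$.
\end{itemize}
These data satisfy descent, so $\Fix(e,\mu)$ is a stack. There are morphisms
\begin{gather*}
i:\Fix(e,\mu)\to\X,\qquad (x,\varphi)\mapsto x,\\
r:\X\to\Fix(e,\mu),\qquad x\mapsto(ex,\mu_x),
\end{gather*}
where $r$ is well defined by \eqref{eq-coh}. We have $ir=e$. Since $e(\varphi)=\mu_x$, the arrow $\varphi$ is an isomorphism $(ex,\mu_x)\to(x,\varphi)$. These arrows define a $2$-morphism $\epsilon:ri\Rightarrow\id$.
\end{construction}

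We need the familiar linearization of smooth retractions.

\begin{lem}\label{lem-lin}
Let $\te$ be a smooth germ $(\RR^n,0)\to(\RR^n,0)$ with $\te\circ\te=\te$. Then its fixed points form a submanifold near $0$.
\end{lem}

\begin{proof}
The differential $A$ of $\te$ at $0$ is a projection. Put $h=A\circ\te+(1-A)\circ(\id-\te)$. The differential of $h$ at $0$ is the identity, and $h\circ\te=A\circ\te=A\circ h$. So $\te$ is linear in the coordinates $h$.
\end{proof}

\begin{prop}\label{prop-fix}
If $\X$ is a connected orbifold, then so is $\Fix(e,\mu)$. Its isotropy groups embed in those of $\X$. If $\X$ is compact, then so is $\Fix(e,\mu)$.
\end{prop}

\begin{proof}
Let $X_1\rightrightarrows X_0$ be a proper \'etale groupoid presenting $\X$, with atlas $\pi:X_0\to\X$. The fibre product of $e\pi$ and $\pi$ over $\X$ is
\[P=\big\{(u,v,\varphi)\ :\ u,v\in X_0,\ \ \varphi:e\pi(u)\to\pi(v)\big\}.\]
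It is a principal bundle over $X_0$ for the groupoid. So it is a Hausdorff, second countable manifold, and the projection to $u$ is \'etale. Let
\[Z_0=\big\{(u,v,\varphi)\in P\ :\ u=v,\ \ e(\varphi)=\mu_{\pi(u)}\big\}.\]

We claim that $Z_0$ is a submanifold of $P$. Fix $(u_0,u_0,\varphi_0)\in Z_0$. A neighbourhood of this point in $P$ is the image of a smooth local section
\[u\longmapsto(u,\te(u),\varphi_u),\qquad\te(u_0)=u_0,\quad\varphi_{u_0}=\varphi_0.\]
For $u$ near $u_0$, consider the arrow
\[\gamma_u:=\varphi_u\circ\mu_{\pi(u)}\circ e(\varphi_u)^{-1}\circ\varphi_{\te(u)}^{-1}:\ \pi\big(\te(\te(u))\big)\longrightarrow\pi\big(\te(u)\big).\]
This is a smooth family of elements of $X_1$, and $\gamma_{u_0}$ is an identity arrow. In an \'etale groupoid the identity arrows form an open set. Hence $\gamma_u$ is an identity arrow for all $u$ near $u_0$.

Two things follow. First, $\te\circ\te=\te$ near $u_0$. Second, if $u$ is near $u_0$ and $\te(u)=u$, then the equation $\gamma_u=\id$ says that $e(\varphi_u)=\mu_{\pi(u)}$. So near the given point $Z_0$ is the fixed set of $\te$, and Lemma~\ref{lem-lin} proves the claim.

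An object of $X_0\times_\X\Fix(e,\mu)$ over a manifold $T$ is the same as a smooth map $T\to P$ satisfying the two equations that define $Z_0$. These equations can be checked at each point of $T$. Therefore $Z_0$ represents this fibre product.

It follows that $Z_0\to\Fix(e,\mu)$ is a base change of $\pi$, and so is an \'etale atlas. The associated groupoid is the action groupoid $X_1\times_{X_0}Z_0\rightrightarrows Z_0$. Let $C\subseteq Z_0$ be compact, with image $C'$ in $X_0$. The arrows from $C$ to $C$ form a closed subset of $(s,t)^{-1}(C'\times C')\times C$, which is compact. So the action groupoid is proper.

Finally, $ri\cong\id$. Hence $i$ is injective on isotropy groups and $r$ is surjective on underlying spaces. This gives the remaining assertions. In particular $\Fix(e,\mu)$ is connected, so $Z_0$ has constant dimension.
\end{proof}

\begin{descrip}\label{descrip-chart}
The proof gives the charts of $\Fix(e,\mu)$. Let $G$ be the isotropy group of $\X$ at $u_0$, and put $\dot e(g)=\varphi_0\circ e(g)\circ\varphi_0^{-1}$ for $g\in G$. From $e(\varphi_0)=\mu_{\pi(u_0)}$ and the naturality of $\mu$ we get $\dot e\circ\dot e=\dot e$. The automorphism group of $(\pi(u_0),\varphi_0)$ is the fixed subgroup of $\dot e$, that is, its image.

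So a chart of $\Fix(e,\mu)$ is the fixed submanifold of the local lift $\te$, with the action of $\dot e(G)$. This action need not be effective, even when $\X$ is reduced.
\end{descrip}

\section{The bicategory $\Kar\RedOrb$}

\begin{construction}\label{cons-kar}
Let $\mathcal B$ be a bicategory whose $2$-morphisms are invertible. We define $\Kar\mathcal B$ as follows.
\begin{itemize}
 \item An \textbf{object} is a triple $(X,e,\mu)$, where $(e,\mu)$ is a coherent idempotent on $X$.
 \item A \textbf{morphism} $(X,e,\mu)\to(X',e',\mu')$ is a morphism $f:X\to X'$ with $2$-morphisms $\lambda:e'f\Rightarrow f$ and $\rho:fe\Rightarrow f$ such that
 \begin{equation}\label{eq-mor}
 e'\lambda=\mu'f,\qquad\rho e=f\mu,\qquad\lambda\odot(e'\rho)=\rho\odot(\lambda e).
 \end{equation}
 \item A \textbf{$2$-morphism} $(f_1,\lambda_1,\rho_1)\Rightarrow(f_2,\lambda_2,\rho_2)$ is a $2$-morphism $\theta:f_1\Rightarrow f_2$ such that
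 \[\theta\odot\lambda_1=\lambda_2\odot(e'\theta),\qquad\theta\odot\rho_1=\rho_2\odot(\theta e).\]
 \item The \textbf{composite} of $(f,\lambda_f,\rho_f)$ and $(g,\lambda_g,\rho_g)$ is $(gf,\lambda_gf,g\rho_f)$. The compositions of $2$-morphisms and the associators are those of $\mathcal B$.
 \item The \textbf{identity} of $(X,e,\mu)$ is $(e,\mu,\mu)$. The left and right unitors of $(f,\lambda,\rho)$ are $\lambda$ and $\rho$.
\end{itemize}
\end{construction}

\begin{lem}\label{lem-bicat}
These data form a bicategory.
\end{lem}

\begin{proof}
A composite satisfies the first two equations of \eqref{eq-mor} by whiskering, and the third by the interchange law. The identity satisfies them by \eqref{eq-coh}. The equations \eqref{eq-mor} imply that the unitors are $2$-morphisms of $\Kar\mathcal B$, and the definition of a $2$-morphism says that they are natural. The pentagon axiom is inherited from $\mathcal B$.

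The triangle axiom asks that
\begin{equation}\label{eq-tri}
\rho_gf=g\lambda_f:\ ge'f\Longrightarrow gf.
\end{equation}
The interchange law gives $(g\lambda_f)\odot(\rho_ge'f)=(\rho_gf)\odot(ge'\lambda_f)$. By \eqref{eq-mor}, both $\rho_ge'f$ and $ge'\lambda_f$ equal $g\mu'f$. This is invertible, so we may cancel it and obtain \eqref{eq-tri}.
\end{proof}

We apply this construction to $\RedOrb$. Recall from \cite{T} that a morphism there consists of a refinement of the source atlas, local lifts on the refined charts, and a compatible assignment of changes of charts. A $2$-morphism is given, on a common refinement, by changes of charts of the target. Thus every datum of $\Kar\RedOrb$ is expressed by reduced atlases, local lifts and changes of charts.

\section{An equivalence between $\Kar\RedOrb$ and the $2$-category of orbifolds}

By \cite[Theorem~B]{T}, $\RedOrb$ is equivalent to $\OrbEff$. Construction~\ref{cons-kar} uses only the bicategory structure, so it turns equivalences into equivalences. We may therefore work in the $2$-category $\OrbEff$. The subscript $0$ will denote the full sub-bicategory of connected objects.

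\begin{construction}\label{cons-F}
We define $\mathcal F:\Kar\OrbEff_0\to\Orb_0$. On objects, $\mathcal F(\X,e,\mu)=\Fix(e,\mu)$, which is an orbifold by Proposition~\ref{prop-fix}. On morphisms and $2$-morphisms,
\[\mathcal F(f,\lambda,\rho)(x,\varphi)=(fx,\lambda_x),\qquad\mathcal F(\theta)_{(x,\varphi)}=\theta_x.\]
The pair $(fx,\lambda_x)$ lies in $\Fix(e',\mu')$ by the first equation of \eqref{eq-mor}. Compositions are preserved strictly. The identity $(e,\mu,\mu)$ is sent to $ri$, and we take $\epsilon:ri\Rightarrow\id$ as unit constraint.

Compatibility with the left unitor holds by definition. Compatibility with the right unitor means that $\rho_x=f(\varphi)$ for every object $(x,\varphi)$. Naturality gives $\rho_x\circ fe(\varphi)=f(\varphi)\circ\rho_{ex}$, and we may cancel $fe(\varphi)=f(\mu_x)=\rho_{ex}$. So $\mathcal F$ is a pseudofunctor.
\end{construction}

\begin{lem}\label{lem-local}
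The pseudofunctor $\mathcal F$ is an equivalence on each category of morphisms.
\end{lem}

\begin{proof}
Fix objects $(\X,e,\mu)$ and $(\X',e',\mu')$, and put $\Zs=\Fix(e',\mu')$. A pair $(f,\lambda)$ satisfying the first equation of \eqref{eq-mor} is the same as a morphism $g:\X\to\Zs$, namely $x\mapsto(fx,\lambda_x)$. The third equation says that $\rho$ is a $2$-morphism $ge\Rightarrow g$. The second then reads $\rho e=g\mu$.

So the category of morphisms in $\Kar\OrbEff_0$ is the category $\mathcal C$ of pairs $(g,\rho)$ with $\rho e=g\mu$. Its arrows are the $2$-morphisms that commute with $\rho$. In these terms $\mathcal F(g,\rho)=gi$.

Given $h:\Fix(e,\mu)\to\Zs$, put $\mathcal G(h)=(hr,h\epsilon r)$. This belongs to $\mathcal C$, because $\epsilon re$ and $r\mu$ have components $\mu_{ex}$ and $e(\mu_x)$, which agree by \eqref{eq-coh}. Clearly $\mathcal G$ is a functor.

Now $h\epsilon:\mathcal F\mathcal G(h)=hri\Rightarrow h$ is a natural isomorphism. In the other direction, $\mathcal G\mathcal F(g,\rho)=(ge,g\mu)$. The $2$-morphism $\rho$ is an isomorphism from this pair to $(g,\rho)$, because $\rho e=g\mu$. It is natural by the definition of the arrows of $\mathcal C$.
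\end{proof}

A vector bundle on an orbifold is \emph{faithful} if every isotropy group acts faithfully on the corresponding fibre. The existence of such a bundle is equivalent to being a quotient of a manifold by a compact Lie group; compare \cite{EHKV,HM}.

\begin{lem}\label{lem-image}
A connected orbifold $\Y$ lies in the essential image of $\mathcal F$ if and only if it has a faithful vector bundle. In that case $\Y\simeq\mathcal F(\X,e,\mu)$, where $\X$ is compact if $\Y$ is, and has bounded isotropy if $\Y$ has.
\end{lem}

\begin{proof}
The tangent bundle of a reduced orbifold $\X$ is faithful, and $i:\Fix(e,\mu)\to\X$ is injective on isotropy groups. So $i^*T\X$ is faithful.

Conversely, let $V$ be a faithful real vector bundle on $\Y$, which we may take of positive rank. Choose a metric on $V$, and let $p:\X\to\Y$ be the unit sphere bundle of $V\oplus\RR$. It is a connected orbifold, compact if $\Y$ is, and its isotropy groups are subgroups of those of $\Y$.

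Locally $\X$ is $[(B\times S(W\oplus\RR))/H]$, where $H$ acts linearly and faithfully on $W$. An element of $H$ that acts trivially on a non-empty open subset fixes a spanning set of $W\oplus\RR$, and so is the identity. Hence $\X$ is reduced.

The vector $(0,1)$ gives a section $j:\Y\to\X$ with $pj=\id$. Then $e=jp$ satisfies $ee=e$, and we let $\mu$ be the identity. Since $ir=jp$, we have
\[(pi)(rj)=pjpj=\id,\qquad(rj)(pi)=riri\cong\id.\]
So $\Y\simeq\Fix(e,\mu)$.
\end{proof}

We now use the following result.

\begin{theo}[Pardon {\cite[Theorem~1.1 and its corollaries]{Pa}}]\label{theo-pardon}
A paracompact smooth orbifold of dimension at most $d$, whose isotropy groups have order at most $m$, is the quotient of a smooth manifold by a smooth action of $U(N)$ with finite stabilizers, for some $N=N(d,m)$.
\end{theo}

The standard representation of $U(N)$ gives a faithful vector bundle on such a quotient.

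\begin{theo}\label{theo-main}
The pseudofunctor $\mathcal F$ is an equivalence from $\Kar\RedOrb_0$ to the $2$-category of connected orbifolds that have a faithful vector bundle. It restricts to an equivalence $\Kar\RedOrb_b\to\Orb_b$, and to an equivalence between the corresponding bicategories of compact connected objects.
\end{theo}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem-local} and~\ref{lem-image}. By Proposition~\ref{prop-fix}, $\mathcal F$ preserves compactness and bounded isotropy. A compact orbifold has bounded isotropy. So the two restrictions are essentially surjective by Theorem~\ref{theo-pardon} and Lemma~\ref{lem-image}.
\end{proof}

Recall that the idempotent completion of an ordinary category has as objects the pairs $(X,e)$ with $ee=e$. Its morphisms $(X,e)\to(X',e')$ are the morphisms $f:X\to X'$ with $e'fe=f$.

\begin{theo}\label{theo-ho}
Every idempotent of $\Ho\Orb$ splits, provided that components of different dimensions are allowed. The category $\Ho\Orb_b$ is equivalent to the idempotent completion of $\Ho\RedOrb_b$. The same holds for compact connected objects.
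\end{theo}

\begin{proof}
Let $e:\X\to\X$ satisfy $ee\cong e$. By Proposition~\ref{prop-coh} it extends to a coherent idempotent $(e,\mu)$. By Construction~\ref{cons-fix} we have $ir=e$ and $ri\cong\id$. By Proposition~\ref{prop-fix}, $\Fix(e,\mu)$ is an orbifold; connectedness was used there only to show that $\Fix(e,\mu)$ is connected and has constant dimension. So $e$ splits in $\Ho\Orb$. It splits within $\Ho\Orb_b$ if $\X$ belongs to $\Orb_b$, and similarly for compact connected objects.

By Lemma~\ref{lem-image} and Theorem~\ref{theo-pardon}, every object of $\Ho\Orb_b$ is a retract of an object of the full subcategory $\Ho\RedOrb_b$, and this object can be taken compact if the given one is. A category in which idempotents split is the idempotent completion of any full subcategory having every object as a retract.
\end{proof}

Splittings of an idempotent are unique up to isomorphism. Hence the orbifold $\Fix(e,\mu)$ depends, up to equivalence, only on the isomorphism class of $e$, and not on $\mu$. The universal property of the idempotent completion gives the following.

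\begin{cor}\label{cor-ext}
Let $\mathcal D$ be a category in which idempotents split. Then restriction is an equivalence from the category of functors $\Ho\Orb_b\to\mathcal D$ to the category of functors $\Ho\RedOrb_b\to\mathcal D$. The same holds for contravariant functors, and for compact connected objects.
\end{cor}

\begin{rem}
One can see where the information lost by a classical atlas is stored. The two $\ZZ/2$-gerbes over $S^2$, namely $S^2\times[\mathrm{pt}/\pm1]$ and $\mathbb{P}(2,2)$, have the same classical atlas. They are the fixed stacks of the projections onto the zero section in the reduced orbifolds $S^2\times[\CC/\pm1]$ and $[((\CC^2\setminus0)\times\CC)/\CC^*]$, the latter with weights $(2,2,1)$. The gerbe is recorded by the changes of charts in the normal direction, on which the kernel $\ZZ/2$ acts effectively. By Theorem~A and Proposition~\ref{prop-fix}, no reduced orbifold contains $Q_f$ in this way when $\deg f\ge3$.
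\end{rem}

\end{document}
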